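\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Mod}{mod}

\title[Quasisymmetric Koebe uniformization]{A short proof of quasisymmetric
Koebe uniformization for metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

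\begin{document}

\begin{abstract}
Hakobyan and Rehmert characterized, by the $2$-transboundary Loewner property,
the metric surfaces that are quasisymmetric to circle domains with uniformly
relatively separated boundary circles. We give a short proof of their theorem.
The lower modulus bound comes from two random great circles, and both upper
bounds come from a single test function. All three rest on the fact that
disjoint disks in the sphere have total area at most $4\pi$. The proof also
removes the doubling hypothesis from the general form of the theorem, and
gives a distortion function that depends only on the Loewner function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $f:X\to Y$ of
metric spaces is \emph{$\eta$-quasisymmetric} if
\[
 d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad
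 d(f(x),f(y))\le\eta(t)\,d(f(x),f(z)).
\]
The quasisymmetric uniformization problem asks for intrinsic descriptions of
the quasisymmetric images of a model space. Tukia and V\"ais\"al\"a \cite{TV}
solved it for the circle. One of their conditions is \emph{bounded turning}:
for some constant $C$, any two points $x,y$ lie in a connected set of diameter
at most $Cd(x,y)$. For the sphere $\Sp$, Bonk and Kleiner \cite{BK} solved it
among \emph{Ahlfors $2$-regular} spaces, those in which a ball of radius
$r\le\diam X$ has Hausdorff measure $\Ha^2$ comparable to $r^2$.

\subsection{Quasisymmetric Koebe Uniformization}
Our models are the \emph{circle domains}, that is, the domains in $\Sp$ whose
complementary components are points or closed round disks. By a \emph{metric
surface} we mean a metric space $X$ homeomorphic to a domain in $\Sp$. It is
\emph{countably connected} if this domain has at most countably many
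complementary components. We write $\overline X$ for the completion of $X$ and
$\partial_0X$ for the set of components of $\partial X=\overline X\setminus X$.
Disjoint non-degenerate continua $E,F$ have \emph{relative distance}
\[
 \Delta(E,F)=\frac{\dist(E,F)}{\min\{\diam E,\diam F\}},
\]
and a family of them is \emph{uniformly relatively separated} if $\Delta$ has
a positive lower bound on pairs of distinct members.

Bonk \cite{Bonk} uniformized the subdomains of $\Sp$ that are bounded by
uniformly relatively separated uniform quasicircles. For metric surfaces,
Merenkov and Wildrick \cite{MW} showed that this boundary condition does not
suffice and gave other sufficient conditions; see also \cite{RR,Reh}.
Hakobyan and Rehmert then found the following characterization.

\begin{theorem}[{\cite[Theorem 1.2]{HR}}]\label{thm:HR}
A countably connected, Ahlfors $2$-regular metric surface $X$ is
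quasisymmetric to a circle domain with uniformly relatively separated boundary
circles if and only if
\begin{enumerate}
\item $\overline X$ is compact,
\item $X$ has bounded turning,
\item $X$ is $2$-transboundary Loewner.
\end{enumerate}
\end{theorem}

They deduce it from a version for doubling, locally reciprocal surfaces
\cite[Theorem 8.2 and Corollary 8.5]{HR}; local reciprocality is recalled in
Section \ref{sec:prelim}. We prove the following statement, which contains
both versions.

\begin{theorem}\label{thm:main}
The equivalence in Theorem \ref{thm:HR} holds for every countably connected,
locally reciprocal metric surface $X$ with locally finite $\Ha^2$. If
\textup{(1)--(3)} hold, then the distortion function $\eta$ and the separation
constant depend only on the function $\Psi$ in \eqref{eq:TLP}.
\end{theorem}

Doubling is not assumed here, and $\eta$ does not depend on $\diam X$.

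\subsection{The Transboundary Loewner Property}
Condition (3) uses Schramm's transboundary modulus \cite{Sch}. A \emph{mass
distribution} $\varrho$ consists of a Borel function $\rho:X\to[0,\infty]$ and
weights $\rho_k\ge0$, $k\in\partial_0X$. The \emph{pieces} $\g_m$ of a curve
$\g:[0,1]\to\overline X$ are its restrictions to the components of
$\g^{-1}(X)$. Put
\[
 A(\varrho)=\int_X\rho^2\,d\Ha^2+\sum_k\rho_k^2,\qquad
 \ell_\varrho(\g)=\sum_m\int_{\g_m}\rho\,ds+\sum_{k\cap\g\ne\emptyset}\rho_k .
\]
We call $\varrho$ \emph{admissible} for a family $\G$ if $\ell_\varrho(\g)\ge1$
for all $\g\in\G$ with locally rectifiable pieces. The \emph{transboundary
modulus} of $\G$ is the infimum of $A(\varrho)$ over admissible $\varrho$.

For $\J\subset\partial_0X$, let $\Mod_X(E,F;\J)$ be the transboundary modulus
of the curves in $\overline X$ that join $E$ to $F$ and meet no member of $\J$.
The surface $X$ is \emph{$2$-transboundary Loewner} if there is a decreasing
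function $\Psi:(0,\infty)\to(0,\infty)$ with
\begin{equation}\label{eq:TLP}
 \Mod_X(E,F;\J)\ge\Psi(\Delta(E,F))
\end{equation}
for all disjoint non-degenerate continua $E,F\subset X$ and all $\J$ with at
most two members. This is the definition of \cite[Section 4]{HR}. It has its
origin in \cite{Bonk}, and the case $\J=\emptyset$ appears in \cite{HL}.

\begin{remark}
We keep the strategy of \cite{HR}, which follows \cite{HK,Bonk}: map $X$
quasiconformally onto a circle domain, then compare moduli. We also use the
same general theorems on quasiconformal and conformal maps, which are stated in
Section \ref{sec:qc}. No lemma of \cite{HR} and no modulus estimate for circle
domains is quoted. The simplification lies in the following three steps.

(a) In \cite{HR}, condition (3) is verified by combining Bonk's theorem that
complements of finitely many separated quasidisks are Loewner spaces,
Bojarski's maximal function lemma, and a count of fat sets. Related lower
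bounds are in \cite{Mer,NR}. We replace all of this by a curve that runs along
two circles, each found by a Crofton-type average (Proposition
\ref{prop:lower}).

(b) Bonk showed that a thick annulus has small modulus once a few disks are
removed, by passing to subannuli; see \cite[Proposition 8.7]{Bonk} and
\cite[Lemma 7.2]{HR}. We keep this idea. But we average dilates of one fixed
function, and so need no estimates for the intersections of disks with annuli
(Lemma \ref{lem:thick}).

(c) The same function proves that the circles are separated (Lemma
\ref{lem:thin}). This replaces the rectangle computations of
\cite[Example 6.6]{HR}.
\end{remark}

Section \ref{sec:prelim} collects standard material. Section \ref{sec:tm}
bounds transboundary modulus by the energy of a test function, Section
\ref{sec:circle} contains the three estimates in circle domains, and Section
\ref{sec:proof} proves the theorems.

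\section{Preliminaries}\label{sec:prelim}

The unit sphere $\Sp\subset\mathbb R^3$ carries the chordal metric $\|x-y\|$
and the area measure $\sigma$. We identify it with $\hat{\mathbb C}$ so that
$x_3=\tanh\log|z|$.

\subsection{Relative distance}
The inverse of an $\eta$-quasisymmetric map $f$ is quasisymmetric with
distortion $1/\eta^{-1}(1/t)$. Moreover, $f$ preserves bounded turning, extends
to a homeomorphism of the completions, and satisfies
\begin{equation}\label{eq:qsDelta}
 \Delta(f(E),f(F))\le\eta(2\Delta(E,F)).
\end{equation}
See \cite{TV} and \cite[Chapter 10]{Hei}. A M\"obius invariant substitute for
$\Delta$ is
\[
 \chi(E,F)=\inf_{\substack{a\ne a'\in E\\ b\ne b'\in F}}[a,a',b,b'],
 \qquad\text{where}\quad
 [a,a',b,b']=\frac{d(a,b)\,d(a',b')}{d(a,a')\,d(b,b')}.
\]
The next comparison is a variant of \cite[Lemma 2.10]{BK}.

\begin{lemma}\label{lem:chi}
For disjoint non-degenerate continua in a metric space,
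$\Delta^2/(1+2\Delta)\le\chi\le4\Delta(1+\Delta)$. In particular,
$\Delta\le1+3\chi$.
\end{lemma}

\begin{proof}
Let $\delta=\dist(E,F)$ and $m=\diam E\le\diam F$. Given a quadruple, put
$M=\max\{d(a,b),d(a',b')\}\ge\delta$. Then $d(b,b')\le m+2M$, so
\[
 [a,a',b,b']\ge\frac{\delta M}{m(m+2M)}\ge\frac{\delta^2}{m(m+2\delta)}.
\]
For the upper bound, choose $d(a,b)=\delta$ and $d(a,a'),d(b,b')\ge m/2$, and
use $d(a',b')\le d(a,a')+\delta+d(b,b')$.
\end{proof}

\subsection{Quasiconformality}\label{sec:qc}
Surfaces in this subsection have locally finite $\Ha^2$. The \emph{modulus}
$\Mod\G$ of a curve family is the infimum of $\int\rho^2\,d\Ha^2$ over Borel
functions $\rho\ge0$ with $\int_\g\rho\,ds\ge1$ for all locally rectifiable
$\g\in\G$. A homeomorphism is \emph{$K$-quasiconformal} if it changes every
modulus by a factor between $1/K$ and $K$. A surface is \emph{locally
reciprocal} if each point has a neighborhood that is quasiconformally
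equivalent to a plane domain. By \cite[Theorem 1.4]{Raj}, this agrees with the
usual definition by quadrilaterals.

\begin{theorem}[Rajala, Ikonen]\label{thm:RI}
Let $X$ be a metric surface.
\begin{itemize}
\item[(i)] If $X$ is Ahlfors $2$-regular, then it is locally reciprocal.
\item[(ii)] If $X$ is locally reciprocal, then it has a $\frac\pi2$-quasiconformal
map onto a domain in $\Sp$.
\item[(iii)] If $X$ is locally reciprocal, then every $\eta$-quasisymmetric map
of the unit disk onto an open subset of $X$ is $K(\eta)$-quasiconformal.
\end{itemize}
\end{theorem}

Part (i) is \cite[Theorem 1.6]{Raj}. Part (ii) is the main theorem of \cite{Iko}
followed by Koebe's theorem that a planar Riemann surface embeds conformally
in $\Sp$ \cite[Chapter III]{AS}. Part (iii) is \cite[Lemma 6.5]{Iko}, numbered
6.8 in a preprint version.

\begin{theorem}[He--Schramm \cite{HS}]\label{thm:HS}
Every countably connected domain in $\Sp$ is conformally equivalent to a circle
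domain.
\end{theorem}

We use Williams' theorem \cite[Theorem 1.1]{Wil} in the following form.

\begin{lemma}\label{lem:pull}
Let $g:Z\to Z'$ be a homeomorphism of metric surfaces that is
$K$-quasiconformal near each point. Let $\rho:Z'\to[0,\infty]$ be Borel and
$\eps>0$. Then there is a Borel function $\rho^*:Z\to[0,\infty]$ with
\[
 \int_Z(\rho^*)^2\,d\Ha^2\le K\int_{Z'}\rho^2\,d\Ha^2+\eps
\]
and with the following property. If $\g$ is locally rectifiable and
$\int_\g\rho^*ds<\infty$, then $g\circ\g$ is locally rectifiable and
$\int_{g\circ\g}\rho\,ds\le\int_\g\rho^*ds$.
\end{lemma}

\begin{proof}
By Williams' theorem, $g$ has a weak upper gradient $G\in L^2_{\rm loc}$ with
$\int_BG^2\,d\Ha^2\le K\Ha^2(g(B))$ for all Borel sets $B$. (This conclusion is
local, so the local hypothesis suffices.) Hence, outside a family $\G_0$ of
modulus zero, every compact rectifiable curve $\g$ has a rectifiable image, and
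$\int_{g\circ\g}\rho\,ds\le\int_\g(\rho\circ g)G\,ds$. Since $\Mod\G_0=0$, some
Borel function $w\ge0$ in $L^2$ has infinite integral on every curve of
$\G_0$. Take $\rho^*=(\rho\circ g)G+\delta w$ with $\delta>0$ small.
\end{proof}

\subsection{Circle domains}
Let $Y$ be a circle domain and $\D$ the set of its complementary components.
Then $\overline Y$ is $\Sp$ with the interiors of the disks removed, and we
identify $\D$ with $\partial_0Y$. The next fact is well known, cf.\ \cite{MW}.

\begin{lemma}\label{lem:LLC}
For every open round disk $B$, the set $Y\cap B$ is connected. In particular,
$Y$ has bounded turning.
\end{lemma}

\begin{proof}
If a closed subset of the plane separates two points, then so does one of its
components \cite[Theorem V.14.3]{New}. Apply this in $B$ to the set
$B\setminus Y$. Each of its components lies in some $D\in\D$, and
$B\setminus D$ is connected.
\end{proof}

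A M\"obius map sends any two distinct non-degenerate disks $D,D'\in\D$ to the
\emph{standard position} $\{x_1\ge h\}$, $\{x_1\le-h\}$, where
$h=h(D,D')\in(0,1)$. There one reads off that
$\chi(\partial D,\partial D')=h^2/(1-h^2)$. So Lemma \ref{lem:chi} gives,
quantitatively,
\begin{equation}\label{eq:URS}
 \text{the circles of $Y$ are uniformly relatively separated}
 \iff \inf h(D,D')>0 .
\end{equation}

\section{Transboundary Modulus}\label{sec:tm}

We first match the boundary components of a surface with the complementary
components of a planar image. The correspondence is due to Merenkov and
Wildrick \cite{MW}; we include a direct proof.

\begin{lemma}\label{lem:ends}
Let $X$ have bounded turning and compact completion, and let $f$ be a
homeomorphism of $X$ onto a domain $\Omega\subset\Sp$. There is a bijection
$k\mapsto D_k$ from $\partial_0X$ to the components of $\Sp\setminus\Omega$ with
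the following property. Put $\hat f(x)=\{f(x)\}$ for $x\in X$ and
$\hat f(x)=D_k$ for $x\in k$. Then $\{x\in\overline X:\hat f(x)\subset U\}$ is
open for every open $U\subset\Sp$.
\end{lemma}

\begin{proof}
Being locally compact, $X$ is open in $\overline X$. Fix a component $D$ of
$\Sp\setminus\Omega$. An exhaustion of $\Omega$ by smooth domains gives closed
Jordan domains $V_n$ that decrease to $D$ and have $\partial V_n\subset\Omega$.
The sets $V_n\cap\Omega$ are connected, so the closures $W_n$ of $f^{-1}(V_n)$
in $\overline X$ decrease to a continuum $k(D)\subset\partial X$.

We claim that $W_n$ is a neighborhood of each $\xi\in W_n\cap\partial X$. By
bounded turning, any two points of $X$ near $\xi$ lie in a connected subset of
$X$ that misses the compact set $f^{-1}(\partial V_n)$. Their images therefore
lie on the same side of $\partial V_n$. This side is $V_n$ because
$\xi\in W_n$, and the claim follows.

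Thus $W_n\cap\partial X$ is open and closed in $\partial X$, and $k(D)$ is a
component of $\partial X$. For $\xi\in\partial X$, the limit points of $f(x)$ as
$x\to\xi$ lie outside $\Omega$. If one of them is in $D$, then $\xi\in k(D)$.
If $\xi\in k(D)$, then all of them are in $D$, by the claim. Hence
$D\mapsto k(D)$ is a bijection onto $\partial_0X$, and we let $k\mapsto D_k$ be
its inverse.

Finally, a complementary component that meets $V_n$ lies in $V_n$, so
$\hat f(x)\subset V_n$ for all $x\in W_n$. If $D\subset U$, then $V_n\subset U$
for large $n$. So the set in the statement is a neighborhood of each of its
points in $\partial X$. At its points in $X$ this is clear.
\end{proof}

In particular, under (1) and (2), $X$ is countably connected exactly when
$\partial_0X$ is countable. From now on we identify $k$ with $D_k$.

For a countably connected circle domain $Y$, a set $\J\subset\D$ and a smooth
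function $u$ on $\Sp$, define the \emph{energy}
\[
 \En_\J(u)=\int_Y|\nabla u|^2\,d\sigma+\sum_{D\in\D\setminus\J}(\osc_Du)^2 .
\]
It is unchanged when $Y$, $\J$ and $u$ are moved by the same M\"obius map.

\begin{lemma}\label{lem:energy}
Let $X$ have bounded turning, compact completion and locally finite $\Ha^2$,
and let $f:X\to Y$ be $K$-quasiconformal. If $u=0$ on $f(E)$ and $u=1$ on
$f(F)$, then $\Mod_X(E,F;\J)\le K\En_\J(u)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:pull} to $f$ and $\rho=|\nabla u|$. Let $\varrho$ consist
of $\rho^*$, the weights $\osc_Du$ for $D\notin\J$, and the weight $0$ on $\J$.
Then $A(\varrho)\le K\En_\J(u)+\eps$, so it suffices to check admissibility.

Let $\g$ join $E$ to $F$, avoid $\J$, have locally rectifiable pieces, and
satisfy $\ell_\varrho(\g)<\infty$. Fix $s\in(0,1)$. The sets of $t$ for which
$\hat f(\g(t))$ lies in $\{u<s\}$, respectively in $\{u>s\}$, are open, disjoint
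and non-empty. So some $t$ is in neither, and $u$ takes the value $s$ on the
connected set $\hat f(\g(t))$. Thus $(0,1)$ is covered by countably many
intervals: the sets $u(f(\g_m))$, and the sets $u(D_k)$ with
$k\cap\g\ne\emptyset$. Their lengths add up to at most $\ell_\varrho(\g)$. Hence
$\ell_\varrho(\g)\ge1$.
\end{proof}

\section{Transboundary modulus in circle domains}\label{sec:circle}

Throughout this section $Y$ is a countably connected circle domain. A round
disk $D$ of diameter $\delta$ satisfies
\begin{equation}\label{eq:cap}
 \sigma(D)\ge2\pi\Big(1-\sqrt{1-\delta^2/4}\Big)\ge\frac\pi4\,\delta^2 .
\end{equation}
Since the members of $\D$ are disjoint, it follows that for every $\J\subset\D$,
\begin{equation}\label{eq:area}
 \sigma(Y)+\sum_{D\in\D\setminus\J}(\diam D)^2
 \le\frac4\pi\,\sigma\Big(\Sp\setminus\bigcup_{D\in\J}D\Big)\le16 .
\end{equation}

\subsection{The lower bound}

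\begin{proposition}\label{prop:lower}
Suppose $h(D,D')\ge h_0>0$ for all distinct non-degenerate $D,D'\in\D$. If
$E,F\subset Y$ are disjoint non-degenerate continua and $\#\J\le2$, then
\[
 \Mod_Y(E,F;\J)\ge\tfrac14\big(\pi(1+\chi(E,F))+2h_0^{-2}\big)^{-2}.
\]
\end{proposition}

\begin{proof}
Let $\varrho$ be admissible, with $A(\varrho)=m^2<\infty$. For a round circle
$C\subset\Sp$ put
\[
 \ell(C)=\int_{C\cap Y}\rho\,ds+\sum_{D\cap C\ne\emptyset}\rho_D .
\]
A great circle with uniformly distributed pole meets $D$ with probability
$\frac12\diam D$. By Fubini's theorem, the Cauchy--Schwarz inequality and
\eqref{eq:area}, the mean of $\ell$ over great circles is
\[
 \frac12\int_Y\rho\,d\sigma+\frac12\sum_D\rho_D\diam D\le2m .
\]
Almost every great circle misses the countably many points in $\D$. Therefore:
\begin{itemize}
\item[$(*)$] every set of great circles of probability at least $p>0$ contains
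a circle $C$ that misses the points in $\D$ and has $\ell(C)\le2m/p$.
\end{itemize}
A M\"obius map carries $Y$ to a circle domain, and carries $\varrho$ to a mass
distribution with the same $m$ and the same $\ell$. So we may apply $(*)$ after
any M\"obius normalization. We do so twice.

\emph{A circle that meets $E$ and $F$.} Let $T>\chi(E,F)$, and choose $a,a'\in E$
and $b,b'\in F$ with $[a,a',b,b']\le T$. Normalize so that $a,a'$ are the poles
and $b$ is on the equator. Then every great circle meets $E$. Also
$\|a'-b'\|\le\sqrt2\,T\|b-b'\|$, whence
\[
 \sqrt2=\|a'-b\|\le(1+\sqrt2\,T)\|b-b'\| .
\]
A great circle separates $b$ from $b'$, and so meets $F$, with probability at
least $\|b-b'\|/\pi\ge1/(\pi(1+T))$. By $(*)$, some circle $C$ meets both $E$
and $F$, misses the points in $\D$, and has $\ell(C)\le2\pi(1+T)m$.

\emph{A circle that separates the forbidden disks.} If $C$ meets at most one
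member of $\J$, then it contains an arc $\g$ from $E$ to $F$ that avoids $\J$.
Otherwise $\J$ consists of two non-degenerate disks $D,D'$, and
$C\setminus(D\cup D')$ is a union of two arcs, each running from $D$ to $D'$.
In the standard position of $D,D'$, a great circle misses both disks, and so
separates them, with probability $1-\sqrt{1-h^2}\ge h_0^2/2$. By $(*)$, some
circle $S$ separates $D$ from $D'$ and has $\ell(S)\le4m/h_0^2$. Both arcs of
$C\setminus(D\cup D')$ cross $S$. So $E$ is joined to $F$ by a curve $\g$ that
avoids $\J$ and consists of at most two disjoint arcs of $C$ and one arc of $S$.

In either case, replace each maximal open subarc of $\g$ in the interior of a
disk by a shortest arc of its boundary circle with the same endpoints. The
diameter of the new arc equals the distance between these endpoints, so the
result is a continuous curve in $\overline Y$. It has the same pieces in $Y$ as
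$\g$ and meets the same members of $\D$. Admissibility gives
$1\le2\pi(1+T)m+4m/h_0^2$. Now let $T\to\chi(E,F)$.
\end{proof}

\subsection{The upper bounds}
Fix a smooth function $\phi$ on $\mathbb R$ with $\phi=0$ on
$(-\infty,-\frac12]$, $\phi=1$ on $[\frac12,\infty)$ and $|\phi'|\le2$. Our test
function is $u_0(x)=\phi(x_3)$. It is $2$-Lipschitz, so by \eqref{eq:area},
\begin{equation}\label{eq:u0}
 \En_\J(u_0)\le\frac{16}\pi\,\sigma\Big(\Sp\setminus\bigcup_{D\in\J}D\Big)\le64
\end{equation}
for every $Y$ and every $\J$.

\begin{lemma}\label{lem:thin}
Let $\J=\{D,D'\}$ consist of two non-degenerate disks with
$h=h(D,D')\le\frac12$. Then there are disjoint arcs $E,F\subset Y$ with
$\chi(E,F)\le4$, and a smooth $u$ with $u|_E=0$, $u|_F=1$ and $\En_\J(u)\le64h$.
\end{lemma}

\begin{proof}
Put $D,D'$ in standard position. The circle $\partial D\subset\overline Y$ meets
each of the disks $\{x_3<-\frac12\}$ and $\{x_3>\frac12\}$ in an arc of diameter
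at least $\sqrt2$. By Lemma \ref{lem:LLC}, these disks contain arcs
$E,F\subset Y$, respectively, of diameter at least $1$. Then $\chi(E,F)\le4$.
The band between $D$ and $D'$ has area $4\pi h$, so $u=u_0$ works by
\eqref{eq:u0}.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $n\ge1$ be an integer, and let $a,a',b,b'\in Y$ be distinct points with
$[a,a',b,b']>\exp(4n^3)$. Then there are disjoint arcs $E\ni a,a'$ and
$F\ni b,b'$ in $Y$, a set $\J\subset\D$ with $\#\J\le2$, and a smooth $u$ with
$u|_E=0$, $u|_F=1$ and $\En_\J(u)\le128/n$.
\end{lemma}

\begin{proof}
Normalize so that $a=0$ and $b'=\infty$. The cross ratio is then $|b|/|a'|$, so
after a dilation $|a'|<1$ and $|b|>\exp(4n^3)$. Lemma \ref{lem:LLC} gives
$E\subset\{|z|<1\}$ and $F\subset\{|z|>\exp(4n^3)\}$.

Say that $D\in\D$ \emph{crosses} a closed interval $I$ if $I$ is contained in
the interval $L_D=\{\log|z|:z\in D\}$. No interval of length $4$ is crossed by
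three disks. Indeed, after a dilation the interval is $[-2,2]$. A disk that
crosses it has diameter at least $2\tanh2$. By \eqref{eq:cap}, its area is at
least $2\pi(1-1/\cosh2)>4\pi/3$.

Take the largest $q\in\{0,1,2\}$ for which some interval $I\subset[0,4n^3]$ of
length $4n^{3-q}$ is crossed by $q$ disks. Let $\J$ consist of these $q$ disks.
Cut $I$ into closed intervals $I_1,\dots,I_n$ of length $4n^{2-q}\ge4$. No
$D\notin\J$ crosses any $I_j$. This follows from maximality if $q<2$, and from
the previous paragraph if $q=2$. Hence for $D\notin\J$ the interval $L_D$ meets
at most two of the $I_j$.

Let $s_j$ be the midpoint of $I_j$, and put
\[
 u_j(z)=u_0(e^{-s_j}z),\qquad u=\frac1n\sum_{j=1}^nu_j .
\]
Since $\tanh1>\frac12$, we have $u_j=0$ where $\log|z|\le s_j-1$ and $u_j=1$
where $\log|z|\ge s_j+1$. Thus $u|_E=0$ and $u|_F=1$, the gradients $\nabla u_j$
have disjoint supports, and on each $D\notin\J$ at most two of the $u_j$ are
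non-constant. By \eqref{eq:u0} and M\"obius invariance, $\En_\J(u_j)\le64$.
Therefore
\[
 \En_\J(u)\le\frac2{n^2}\sum_{j=1}^n\En_\J(u_j)\le\frac{128}n.\qedhere
\]
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
Let $g$ be a quasisymmetric map onto $X$ from a circle domain $Y$ with
uniformly relatively separated boundary circles. It extends to a homeomorphism
$\overline Y\to\overline X$, which gives (1). Lemma \ref{lem:LLC} gives (2), and
then $Y$ is countably connected by Lemma \ref{lem:ends}.

A small spherical disk is conformal and $2$-bi-Lipschitz to a Euclidean disk.
So by Theorem \ref{thm:RI}(iii), $g$ is $K$-quasiconformal near each point,
with one constant $K$. Given a mass distribution that is admissible for
$\Mod_X(E,F;\J)$, replace $\rho$ by the function $\rho^*$ of Lemma
\ref{lem:pull} and keep the weights. The result is admissible for the
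corresponding family in $\overline Y$. Hence
\[
 \Mod_Y(g^{-1}(E),g^{-1}(F);\J)\le K\Mod_X(E,F;\J).
\]
By \eqref{eq:qsDelta} and Lemma \ref{lem:chi}, $\chi(g^{-1}(E),g^{-1}(F))$ is
bounded by an increasing function of $\Delta(E,F)$. Now (3) follows from
\eqref{eq:URS} and Proposition \ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
Assume (1)--(3). Theorem \ref{thm:RI}(ii) maps $X$ onto a domain in $\Sp$, which
is countably connected by Lemma \ref{lem:ends}. Theorem \ref{thm:HS} then gives
a $\frac\pi2$-quasiconformal map $f$ of $X$ onto a countably connected circle
domain $Y$. We abbreviate $f(x)$ to $fx$.

Since $X$ is bounded and connected, it contains points $p_1,p_2,p_3$ at mutual
distances at least $\frac14\diam X$. We compose $f$ with a M\"obius map so that
their images are at mutual distance $\sqrt3$. By \eqref{eq:TLP} and Lemma
\ref{lem:energy},
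\begin{equation}\label{eq:key}
 \Psi(\Delta(E,F))\le\frac\pi2\,\En_\J(u)
 \quad\text{whenever $\#\J\le2$, $u|_{f(E)}=0$ and $u|_{f(F)}=1$.}
\end{equation}

\emph{Step 1: cross ratios.} For $t>0$, let $n$ be the least integer greater
than $64\pi/\Psi(1+3t)$, and put $\theta(t)=\exp(4n^3)$. We claim that for
distinct points of $X$,
\begin{equation}\label{eq:cr}
 [a,a',b,b']\le t\quad\Longrightarrow\quad[fa,fa',fb,fb']\le\theta(t).
\end{equation}
Otherwise, apply Lemma \ref{lem:thick} to the image points. The preimages $E,F$
of its arcs satisfy $\chi(E,F)\le t$, and so $\Delta(E,F)\le1+3t$. Then
\eqref{eq:key} gives $\Psi(1+3t)\le64\pi/n$, contrary to the choice of $n$.

\emph{Step 2: triples.} Let $x,y,z$ be distinct, with $d(x,y)\le t\,d(x,z)$. At
least one $w\in\{p_1,p_2,p_3\}$ satisfies both $d(w,y)\ge\frac18\diam X$ and
$\|fw-fz\|\ge\sqrt3/2$, since each condition excludes at most one point. Then
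$[x,z,y,w]\le8t$, so $[fx,fz,fy,fw]\le\theta(8t)$ by \eqref{eq:cr}. (If $w=x$,
the latter cross ratio is $1$.) Hence
\begin{equation}\label{eq:triple}
 \frac{\|fx-fy\|}{\|fx-fz\|}\le\theta(8t)\,\frac{\|fy-fw\|}{\|fz-fw\|}
 \le3\theta(8t).
\end{equation}

\emph{Step 3: small $t$.} We use the standard packing argument, cf.\ \cite{TV}
and \cite[Theorem 10.19]{Hei}. Let $H=3\theta(8)$, and suppose that
$0<d(x,y)\le2^{-N}d(x,z)$. By connectedness there are points $z_1,\dots,z_N$
with $d(x,z_j)=2^{-j}d(x,z)$. For $i<j$ we have
$d(x,y)\le d(x,z_j)\le d(z_i,z_j)$. So \eqref{eq:triple} with $t=1$ gives
\[
 \|fx-fy\|\le H\|fx-fz_j\|\le H^2\|fz_i-fz_j\|,\qquad
 \|fx-fz_j\|\le H\|fx-fz\| .
\]
Put $\delta=H^{-2}\|fx-fy\|$ and $R=H\|fx-fz\|\ge\delta$. The $N$ balls
$B(fz_j,\delta/2)$ are disjoint and lie in $B(fx,2R)$. A chordal ball of radius
$r$ has area $\pi\min\{r,2\}^2$, so $N\delta^2\le16R^2$. That is,
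\[
 \|fx-fy\|\le4H^3N^{-1/2}\,\|fx-fz\| .
\]
Together with \eqref{eq:triple}, this shows that $f$ is $\eta$-quasisymmetric
with $\eta$ depending only on $\Psi$.

\emph{Step 4: separation.} Suppose that $h(D,D')\le\frac12$. The arcs of Lemma
\ref{lem:thin} have $\chi\le4$, and so $\Delta\le13$. By \eqref{eq:qsDelta},
their preimages have relative distance at most $T=1/\eta^{-1}(1/26)$. Then
\eqref{eq:key} gives $\Psi(T)\le32\pi\,h(D,D')$. Thus all distinct non-degenerate
$D,D'\in\D$ satisfy
\[
 h(D,D')\ge\min\Big\{\frac12,\frac{\Psi(T)}{32\pi}\Big\},
\]
and \eqref{eq:URS} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HR}]
An Ahlfors $2$-regular surface has locally finite $\Ha^2$ and is locally
reciprocal by Theorem \ref{thm:RI}(i). Apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Two variants of the definitions occur in \cite{HR}, and both are covered.

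First, the curves may be taken in the quotient of $\overline X$ that collapses
each boundary component to a point. This can only increase the modulus, so
necessity is unaffected. The proof of Lemma \ref{lem:energy} applies to such
curves without change, because the open sets of Lemma \ref{lem:ends} are unions
of fibers of the quotient map. So sufficiency is unaffected too.

Second, Theorem \ref{thm:HR} may be read with weak quasisymmetry, where the
defining implication is required only for $t=1$. This is the same statement,
since Ahlfors regular spaces are doubling, and weakly quasisymmetric
homeomorphisms between connected doubling spaces are quasisymmetric
\cite[Theorem 10.19]{Hei}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} L.~V. Ahlfors and L. Sario, \emph{Riemann surfaces}, Princeton
University Press, 1960.

\bibitem{Bonk} M. Bonk, \emph{Uniformization of Sierpi\'nski carpets in the
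plane}, Invent. Math. 186 (2011), 559--665.

\bibitem{BK} M. Bonk and B. Kleiner, \emph{Quasisymmetric parametrizations of
two-dimensional metric spheres}, Invent. Math. 150 (2002), 127--183.

\bibitem{HL} H. Hakobyan and W.-B. Li, \emph{Quasisymmetric embeddings of slit
Sierpi\'nski carpets}, Trans. Amer. Math. Soc. 376 (2023), 8877--8918.

\bibitem{HR} H. Hakobyan and J. Rehmert, \emph{Quasisymmetric Koebe
uniformization of metric surfaces}, arXiv:2508.17806 (2025).

\bibitem{HS} Z.-X. He and O. Schramm, \emph{Fixed points, Koebe uniformization
and circle packings}, Ann. of Math. 137 (1993), 369--406.

\bibitem{Hei} J. Heinonen, \emph{Lectures on analysis on metric spaces},
Springer, 2001.

\bibitem{HK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric
spaces with controlled geometry}, Acta Math. 181 (1998), 1--61.

\bibitem{Iko} T. Ikonen, \emph{Uniformization of metric surfaces using
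isothermal coordinates}, Ann. Fenn. Math. 47 (2022), 155--180;
arXiv:1909.09113.

\bibitem{Mer} S. Merenkov, \emph{Planar relative Schottky sets and
quasisymmetric maps}, Proc. Lond. Math. Soc. 104 (2012), 455--485.

\bibitem{MW} S. Merenkov and K. Wildrick, \emph{Quasisymmetric Koebe
uniformization}, Rev. Mat. Iberoam. 29 (2013), 859--909.

\bibitem{New} M.~H.~A. Newman, \emph{Elements of the topology of plane sets of
points}, 2nd ed., Cambridge University Press, 1951.

\bibitem{NR} D. Ntalampekos and K. Rajala, \emph{Exhaustions of circle
domains}, arXiv:2312.06840.

\bibitem{Raj} K. Rajala, \emph{Uniformization of two-dimensional metric
surfaces}, Invent. Math. 207 (2017), 1301--1375.

\bibitem{RR} K. Rajala and M. Rasimus, \emph{Quasisymmetric Koebe
uniformization with weak metric doubling measures}, Illinois J. Math. 65
(2021), 749--767.

\bibitem{Reh} J. Rehmert, Ph.D. thesis, Kansas State University, 2022.

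\bibitem{Sch} O. Schramm, \emph{Transboundary extremal length}, J. Anal. Math.
66 (1995), 307--329.

\bibitem{TV} P. Tukia and J. V\"ais\"al\"a, \emph{Quasisymmetric embeddings of
metric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980), 97--114.

\bibitem{Wil} M. Williams, \emph{Geometric and analytic quasiconformality in
metric measure spaces}, Proc. Amer. Math. Soc. 140 (2012), 1251--1266.

\end{thebibliography}

\end{document}
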